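\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathcal{E}}
\newcommand{\E}{\mathrel{\mathcal{E}}}
\newcommand{\mer}{\ensuremath{\mathsf{MER}}}
\newcommand{\tr}{\vartriangleleft}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}

\title{Model Equivalences and Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedikt and Hrushovski characterized the elementary equivalence relations on the models of a theory that come from a reduct in continuous logic. They are the $\Pi_1$ ones, the $\Pi_2$ ones, the closed ones, the ones inducing closed permutation groups and, in a countable language, the smooth ones. We give a short proof. The real-valued predicates of the reduct are obtained by iterating Craig interpolation, and one Baire category lemma handles both the $\Pi_2$ case and the smooth case. The proof applies directly to incomplete theories and to relations defined by infinitely many sentences.
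\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We will give a short proof of the main theorem of Benedikt and Hrushovski \cite{BH} on model equivalence relations, or \mer s. These are the equivalence relations between models of a theory on a common universe that can be axiomatized in the language of pairs of models.

The basic example is agreement on a family of formulas. If the formulas may be real-valued, in the sense of continuous logic (CL), the \mer\ is called \emph{yclept}. Theorem 11.4 of \cite{BH} gives five other ways to recognize an yclept \mer: by a $\Pi_1$ axiomatization, by a $\Pi_2$ axiomatization, by closedness of the relation, by closedness of the permutation groups it induces, and by smoothness. The precise statement is Theorem~\ref{thm:main} below. We prove it for arbitrary \mer s, so it also includes Theorems 10.1 and 11.1 of \cite{BH}.

The proof in \cite{BH} is the only earlier one we know. It builds a maximal CL reduct from quotients of type spaces (Proposition 5.1 there). In the $\Pi_2$ case it reduces to complete theories (Theorem 6.2, Proposition 6.7), and then factors a bijection through two existentially closed pairs by a back-and-forth construction (Lemmas 5.5, 10.3, 10.4). In the smooth case it appeals to Pettis's theorem and to non-smoothness results from \cite{BK}.

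We avoid all of these steps by working with \emph{transfer sentences}, which say that a tuple satisfying $\phi$ in one model satisfies $\psi$ in the other. By transitivity and Craig's theorem, a third formula can always be inserted between $\phi$ and $\psi$. Repeating the insertion along the dyadic rationals produces an invariant real-valued predicate, so a \mer\ defined by transfer sentences is yclept. Next, a \mer\ with closed groups is defined by transfer sentences. Finally, each of the remaining conditions makes the groups closed. In particular the $\Pi_2$ case needs no construction of its own, since on a countable model it just says that the group is $G_\delta$.

Several ingredients are borrowed. Approximating a bijection on finite tuples in a saturated model, and comparing smoothness of a \mer\ with smoothness of a coset relation, are ideas from \cite{BH}. Our Proposition~\ref{prop:closed} is a version of their Corollary 5.6 that does not mention the reduct. The dyadic construction is Urysohn's \cite{Ur}, and its use with an abstract interpolating relation is familiar from locale theory \cite[Chapter IV]{Jo}. Lemma~\ref{lem:baire} is classical, its second case being due to Miller \cite{Mi}, and we include a proof. No result of \cite{BH} is assumed.

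\medskip

{\bf Organization.}
Section~\ref{sec:prelims} lists the textbook facts we quote, and Section~\ref{sec:defs} recalls the definitions. In Section~\ref{sec:transfer} we pass from transfer sentences to CL reducts, and in Section~\ref{sec:closed} from closed groups to transfer sentences. Section~\ref{sec:smooth} treats $\Pi_2$ and smooth \mer s and assembles the theorem. Section~\ref{sec:remarks} contains two remarks on the proof.

\section{Preliminaries}\label{sec:prelims}

Throughout, $T$ is a first order theory in a language $L$. The language may be many-sorted and uncountable, and the theory may be incomplete and have finite models. Sorts are nonempty, and ``countable'' includes finite.

A \emph{step function} $F(x)$ is given by finitely many $L$-formulas that partition the $x$-tuples, with a real value assigned to each. It defines a function $F^M$ in every model $M$. A \emph{CL predicate} is a limit of step functions, uniform over all tuples in all models of $T$. These are exactly the functions that CL formulas define on two-valued structures, as in \cite{BH}. Indeed, step functions are given by CL formulas and are closed under continuous connectives, $\sup$ and $\inf$, and these operations respect uniform limits.

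Besides compactness and the L\"owenheim--Skolem theorem, we use three standard facts. The first is Craig's theorem \cite{Cr}, whose many-sorted form is due to Feferman \cite{Fe}.

\begin{fact}\label{fact:craig}
If $\alpha$ is a sentence of a language $K_1$, $\beta$ is a sentence of a language $K_2$, and $\alpha\vdash\beta$, then there is a sentence $\gamma$ of $K_1\cap K_2$ with $\alpha\vdash\gamma$ and $\gamma\vdash\beta$.
\end{fact}

The second concerns the special models of Morley and Vaught; see \cite[\S 5.1]{CK}. Fix a strong limit cardinal $\kappa>|L|+\aleph_0$. Call a structure \emph{special} if it has at most $\kappa$ elements and is the union of an elementary chain $(A_\lambda)$, indexed by the infinite cardinals $\lambda<\kappa$, in which $A_\lambda$ is $\lambda^+$-saturated.

\begin{fact}\label{fact:special}
In languages of size less than $\kappa$, every consistent theory has a special model, and elementarily equivalent special structures are isomorphic. A special structure remains special if we forget symbols or sorts, or name finitely many elements.
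\end{fact}

For the third, see \cite[8.4, 8.38]{Ke}.

\begin{fact}\label{fact:baire}
In a nonempty Polish space, countably many comeager sets have a common point. A Borel map between Polish spaces has a continuous restriction to some comeager set.
\end{fact}

\section{Model equivalences and their groups}\label{sec:defs}

The definitions in this section are those of \cite{BH}. Some of the sorts of $L$ are designated as \emph{coupled}. Nothing essential is lost by thinking of a single sort, which is coupled.

A \emph{pair} $(M,N)$ consists of two $L$-structures whose coupled sorts have the same underlying sets $\Omega$. We view it as one structure, in a language with one copy of each coupled sort and two copies of every other sort and every symbol. An $L$-formula $\phi$ speaks about $M$, and its primed copy $\phi'$ speaks about $N$. The letters $x,a,c$ denote finite, possibly empty, tuples from the coupled sorts.

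A set $\tau$ of sentences of the pair language \emph{defines} the class $\ee$ of pairs of models of $T$ that satisfy $\tau$. We call $\ee$ a \mer\ if it is an equivalence relation on $\Mod_\Omega(T)$ for every $\Omega$, where $\Mod_\Omega(T)$ consists of the models of $T$ with coupled part $\Omega$. It is a \emph{definable} \mer\ if a single sentence defines it. From now on $\ee$ is a \mer\ for $T$.

In counting quantifiers, every $L$-formula and every primed $L$-formula is treated as atomic. Thus a $\Pi_2$ sentence has the form $\forall y\,\exists z\,\beta$, with $\beta$ a Boolean combination of such formulas and $y,z$ of any sorts. (Terms that mix primed and unprimed function symbols can be unnested using the innermost quantifier block, so allowing them changes nothing.)

\begin{defn}
The \mer\ $\ee$ is:
\begin{itemize}
\item \emph{yclept} if there is a family of CL predicates $F(x)$ such that $M\E N$ iff $F^M=F^N$ for all $F$ in the family;
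\item \emph{closed} if it is closed in $\Mod_\Omega(T)^2$ for every $\Omega$, where the sets $\{M: M\models\phi(a)\}$ form a basis for $\Mod_\Omega(T)$;
\item \emph{smooth}, for countable $L$, if for every choice of countable underlying sets for all the sorts there is a Borel map $e$, from the models of $T$ on these sets to a Polish space, such that $M\E N$ iff $e(M)=e(N)$. The Borel structure is generated by the sets $\{M:M\models\phi(b)\}$, with $b$ from any sorts.
\end{itemize}
\end{defn}

Let $\Sym(\Omega)$ be the group of sort-preserving permutations of $\Omega$, with the topology of pointwise convergence. It is a topological group, and is Polish when $\Omega$ is countable. For $g\in\Sym(\Omega)$, extended by the identity on the other sorts, let $gM$ be the structure that makes $g:M\to gM$ an isomorphism. Put
\[
\Aut_\ee(M)=\{g\in\Sym(\Omega): M\E gM\}.
\]
The pairs $(gM,hM)$ and $(M,g^{-1}hM)$ are isomorphic, so
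\begin{equation}\label{eq:coset}
gM\E hM \iff g^{-1}h\in\Aut_\ee(M).
\end{equation}
In particular $\Aut_\ee(M)$ is a group. Also, $gM\models\phi(b)$ iff $M\models\phi(g^{-1}b)$, so for parameters $b$ from any sorts,
\begin{equation}\label{eq:clopen}
\{g: gM\models\phi(b)\}\ \text{ is clopen in }\Sym(\Omega).
\end{equation}

\section{Transfer sentences and CL reducts}\label{sec:transfer}

\begin{defn}
For $L$-formulas $\phi(x)$ and $\psi(x)$, write $\phi\tr\psi$ if every pair in $\ee$ satisfies
\[
\forall x\,(\phi(x)\to\psi'(x)).
\]
In that case we call this sentence a \emph{transfer sentence} of $\ee$.
\end{defn}

Since $\ee$ is reflexive, $\phi\tr\psi$ implies $T\vdash\forall x\,(\phi\to\psi)$. It follows that $\tr$ is transitive.

\begin{prop}\label{prop:yclept}
If $\ee$ is defined by its transfer sentences, then $\ee$ is yclept, by a family of at most $|L|+\aleph_0$ predicates.
\end{prop}

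The proof rests on the observation that $\tr$ is dense.

\begin{lem}\label{lem:interpolate}
If $\phi\tr\psi$, then $\phi\tr\chi\tr\psi$ for some $L$-formula $\chi(x)$.
\end{lem}

\begin{proof}
Take three copies $L_1,L_2,L_3$ of $L$ that share only the coupled sorts, and new constants $c$. Subscripts will show in which copies a formula is written. Let $\Sigma$ be the set of all sentences true in every pair in $\ee$. Since $\ee$ is transitive, $\Sigma_{12}\cup\Sigma_{23}\vdash\phi_1(c)\to\psi_3(c)$. By compactness, for some $\sigma\in\Sigma$,
\[
\sigma_{12}\wedge\phi_1(c)\ \vdash\ \sigma_{23}\to\psi_3(c).
\]
The languages of the two sides meet in $L_2\cup\{c\}$, so Fact~\ref{fact:craig} gives an interpolant $\chi_2(c)$. It follows from the left side, so $\phi\tr\chi$. It implies the right side, so $\chi\tr\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:yclept}]
Fix $\phi\tr\psi$, and put $\chi_0=\phi$ and $\chi_1=\psi$. By repeatedly inserting an interpolant between neighbours, we obtain formulas $\chi_r$, for dyadic $r\in[0,1]$, with $\chi_r\tr\chi_s$ whenever $r<s$. Define
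\[
F^M(a)=\inf\bigl(\{1\}\cup\{r: M\models\chi_r(a)\}\bigr).
\]
The formulas $\chi_r$ get weaker as $r$ grows, so restricting $r$ to multiples of $2^{-n}$ gives a step function within $2^{-n}$ of $F$. Thus $F$ is a CL predicate.

Suppose $M\E N$. If $s\le 1$ is dyadic and $F^M(a)<s$, then $M\models\chi_r(a)$ for some $r<s$. So $N\models\chi_s(a)$, and $F^N(a)\le s$. Hence $F^N\le F^M$, and by symmetry $F^M=F^N$.

Conversely, suppose $(M,N)$ is a pair of models of $T$ with $F^M=F^N$. If $M\models\phi(a)$ then $F^N(a)=F^M(a)=0$. So $N\models\chi_r(a)$ for some $r<1$, and hence $N\models\psi(a)$. That is, $(M,N)$ satisfies the transfer sentence we started from.

Taking one such $F$ for each transfer sentence gives the required family.
\end{proof}

\section{\mer s with closed groups}\label{sec:closed}

\begin{prop}\label{prop:closed}
If $\Aut_\ee(M)$ is closed for every $M\models T$, then $\ee$ is defined by its transfer sentences.
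\end{prop}

\begin{proof}
Let $(M,N)$ be a pair of models of $T$ satisfying all the transfer sentences. We must show that $M\E N$. The hypothesis and the conclusion depend only on the theory of the pair, so we may assume that $(M,N)$ is special. Let
\[
C=\{g\in\Sym(\Omega): M\E gN\}.
\]
We claim that every tuple $a$ is fixed by some element of $C$.

There is a pair $(M_1,N_1)\in\ee$ with a tuple $c$ such that
\[
(M_1,c)\equiv(M,a)\quad\text{and}\quad(N_1,c)\equiv(N,a).
\]
Otherwise compactness would give $\phi,\psi$ with $M\models\phi(a)$, $N\models\psi(a)$ and $\phi\tr\neg\psi$, contrary to the hypothesis on $(M,N)$. Take $(M_1,N_1,c)$ to be special. By Fact~\ref{fact:special} there are isomorphisms $u:(M_1,c)\to(M,a)$ and $v:(N_1,c)\to(N,a)$. Let $g=uv^{-1}$ on $\Omega$, so that $g$ fixes $a$. Using $u$ on the sorts of $M_1$, and $v$ on the remaining sorts of $N_1$, we get an isomorphism $(M_1,N_1)\to(M,gN)$. Hence $g\in C$, proving the claim.

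Thus the identity lies in the closure of $C$. By \eqref{eq:coset}, $C=g\Aut_\ee(N)$ for any $g\in C$, so $C$ is closed. Therefore the identity lies in $C$, which means that $M\E N$.
\end{proof}

\section{Quantifier complexity, smoothness and ycleptness}\label{sec:smooth}

We now treat the $\Pi_2$ case and the smooth case together.

\begin{prop}\label{prop:tame}
Suppose that $\ee$ is defined by a set of $\Pi_2$ sentences, or that $L$ is countable and $\ee$ is smooth. Then $\Aut_\ee(M)$ is closed for every $M\models T$.
\end{prop}

For countable models this will follow from the first lemma below. The second reduces the general case to the countable one.

\begin{lem}\label{lem:baire}
Let $H$ be a subgroup of a Polish group $G$. Suppose that $H$ is $G_\delta$, or that its left cosets are the fibres of a Borel map $f$ from $G$ to a Polish space. Then $H$ is closed.
\end{lem}

\begin{proof}
Replacing $G$ by the closure of $H$, assume that $H$ is dense. It is enough to find one comeager left coset. For then every left coset is comeager, so any two of them meet, and $H=G$.

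If $H$ is $G_\delta$, it is itself comeager. In the other case, let $Z\subseteq G$ be a comeager set with $f|_Z$ continuous, and let $D\subseteq H$ be countable and dense. Pick $g\in\bigcap_{d\in D}Zd^{-1}$. Then $gD$ is a dense subset of $Z$ on which $f$ is constant. So $f$ is constant on $Z$, and $Z\subseteq gH$.
\end{proof}

\begin{lem}\label{lem:countable}
Let $\tau$ define $\ee$, and suppose that $\Aut_\ee(M)$ is not closed for some $M\models T$. Then there are a countable $L_0\subseteq L$, subsets $T_0\subseteq T$ and $\tau_0\subseteq\tau$ written in $L_0$, and a countable $L_0$-structure $M_0\models T_0$, such that $\tau_0$ defines a \mer\ $\ee_0$ for $T_0$ and $\Aut_{\ee_0}(M_0)$ is not closed. If $L$ is countable we can take $(L_0,T_0,\tau_0)=(L,T,\tau)$.
\end{lem}

\begin{proof}
Let $H=\Aut_\ee(M)$. Take $g\in\overline H\setminus H$, and a sentence $\theta\in\tau$ that fails in $(M,gM)$.

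If $L$ is countable, keep $L,T,\tau$. Otherwise, note that by compactness each $\sigma\in\tau$ has finite sets $T_\sigma\subseteq T$ and $\tau_\sigma\subseteq\tau$ with the following property. For models $A,B,C$ of $T_\sigma$ with the same coupled part, $(A,A)\models\sigma$, and if $(A,B)$ and $(A,C)$ satisfy $\tau_\sigma$ then $(B,C)\models\sigma$. Let $\tau_0$ be the least set containing $\theta$ and including $\tau_\sigma$ whenever it contains $\sigma$. Let $T_0=\bigcup_{\sigma\in\tau_0}T_\sigma$, and let $L_0$ consist of the sorts and symbols used in $T_0$ and $\tau_0$. All three are countable, and $\tau_0$ defines an equivalence relation on models of $T_0$.

Now expand $M|L_0$ by the map $g$, a new sort for $H$, and the action of $H$ on the coupled sorts. Each of the following is expressed by a set of first order sentences true in the expansion:
\begin{itemize}
\item[(a)] $g$ is a permutation, and $(M,gM)\models\neg\theta$;
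\item[(b)] every $h\in H$ acts as a permutation, and $(M,hM)\models\tau_0$;
\item[(c)] for every tuple $a$, some $h\in H$ agrees with $g$ on $a$.
\end{itemize}
They remain true in a countable elementary substructure. If $M_0$ is its $L_0$-part, then the restriction of $g$ lies in the closure of $\Aut_{\ee_0}(M_0)$ by (b) and (c), but not in $\Aut_{\ee_0}(M_0)$ by (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
By Lemma~\ref{lem:countable} we may assume that $L$ and $M$ are countable: in the first case $\tau_0$ still consists of $\Pi_2$ sentences, and in the second case $\ee$ is unchanged. So $\Sym(\Omega)$ is Polish.

For a $\Pi_2$ sentence $\forall y\,\exists z\,\beta$, the set of $g$ such that $(M,gM)$ satisfies it is
\[
\bigcap_b\bigcup_d\,\{g:(M,gM)\models\beta(b,d)\},
\]
which is $G_\delta$ by \eqref{eq:clopen}. There are only countably many sentences, so in the first case $\Aut_\ee(M)$ is $G_\delta$. In the second case, let $e$ witness smoothness on the underlying sets of $M$. The map $g\mapsto e(gM)$ is Borel by \eqref{eq:clopen}, and its fibres are the left cosets of $\Aut_\ee(M)$ by \eqref{eq:coset}. In both cases Lemma~\ref{lem:baire} applies.
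\end{proof}

The three propositions now give the theorem.

\begin{thm}[Benedikt--Hrushovski]\label{thm:main}
For a \mer\ $\ee$ on the models of $T$, conditions (1)--(5) below are equivalent. When $L$ is countable they are also equivalent to (6).
\begin{enumerate}
\item $\ee$ is defined by a set of $\Pi_2$ sentences.
\item $\ee$ is defined by a set of $\Pi_1$ sentences.
\item $\Aut_\ee(M)$ is closed in $\Sym(\Omega)$, for all $\Omega$ and $M\in\Mod_\Omega(T)$.
\item $\ee$ is yclept.
\item $\ee$ is closed.
\item $\ee$ is smooth.
\end{enumerate}
If $\ee$ is a definable \mer, the sets in (1) and (2) can be taken to consist of one sentence.
\end{thm}

\begin{proof}
Let (0) be the condition that $\ee$ is defined by its transfer sentences. Proposition~\ref{prop:closed} gives $(3)\Rightarrow(0)$. Every other condition lies on a path from (0) back to (3), as follows.

$(0)\Rightarrow(2)\Rightarrow(1)\Rightarrow(3)$. Transfer sentences are $\Pi_1$, hence $\Pi_2$. The last step is Proposition~\ref{prop:tame}.

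$(0)\Rightarrow(4)\Rightarrow(5)\Rightarrow(3)$. The first step is Proposition~\ref{prop:yclept}. For a CL predicate $F$, the map $M\mapsto F^M(a)$ is a uniform limit of locally constant maps, so it is continuous. This gives the second step. For the third, $\Aut_\ee(M)$ is the preimage of $\ee$ under $g\mapsto(M,gM)$, which is continuous by \eqref{eq:clopen}.

$(0)\Rightarrow(6)\Rightarrow(3)$, for countable $L$. Proposition~\ref{prop:yclept} provides countably many predicates $F$, and $M\mapsto(F^M(a))_{F,a}$ is then a Borel complete invariant with values in a countable power of $[0,1]$. The second step is Proposition~\ref{prop:tame}.

Finally, suppose that (0) holds and that a single sentence $\theta$ defines $\ee$. By compactness, finitely many transfer sentences imply $\theta$ on pairs of models of $T$. Their conjunction defines $\ee$ and is equivalent to a $\Pi_1$ sentence.
\end{proof}

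\section{Some further remarks}\label{sec:remarks}

\begin{rem}
Suppose $T$ is one-sorted. Then we have used smoothness only on the universe $\mathbb N$, since a model whose group is not closed must be infinite.

If moreover $T$ is complete and $\ee$ is defined by one sentence $\theta$, we recover the observation of \cite{BH} that (3) can be tested on any one resplendent model. Suppose (3) fails at $M$. In the proof of Lemma~\ref{lem:countable} only one $h$ is needed for each finite tuple, so these permutations can be indexed by the elements of $M$. Then (a)--(c), with $\tau_0=\{\theta\}$, become a recursive theory in two new function symbols, consistent with $T$. By the definition of resplendence, it holds in an expansion of every resplendent model of $T$, and so (3) fails there too.
\end{rem}

\begin{rem}
Section~\ref{sec:transfer} uses the symmetry of $\ee$ only to pass from $F^N\le F^M$ to equality. The same argument therefore applies to a preorder on models that is defined by transfer sentences. It gives a family of CL predicates such that $M$ precedes $N$ iff $F^N\le F^M$ for every $F$ in the family.
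\end{rem}

\end{document}
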